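\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp Small Deviation Estimates for Gaussian Random Fields in $L_q$--Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the small deviation probabilities of an arbitrary centered Gaussian field in $L_q(\mu)$, for every $\sigma$--finite measure $\mu$ and every $0<q<\infty$. Up to a factor $3$ and a change of the radius by a factor depending only on $q$, they are given by an explicit expression in the $L_q$--norms of the covariance determinants.

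For the $N$--parameter fractional Brownian motion this yields the order of the small deviation function for every finite compactly supported measure, in terms of dyadic partitions or of quantization errors. In particular, we answer the question of Lifshits, Linde and Shi about outer mixed entropy.

For self--similar measures and $1\le q\le\infty$ we sharpen their order estimate to an asymptotic equality, with a constant or periodic coefficient. As a special case, the small ball constant on $[0,1]^N$ exists in every dimension.
\end{abstract}

\noindent{\bf Key words:} Gaussian random fields, small deviations, fractional Brownian motion, mixed entropy, quantization, Lewis weights, self--similar measures.

\section{Introduction}

The subject of this paper is the small deviation function
\[
\ph(\eps)=\ph_{q,\mu}(\eps):=-\log\P\big(\|X\|_{L_q(T,\mu)}\le\eps\big)
\]
of a centered Gaussian field $(X(t),t\in T)$. We seek upper and lower bounds that match, with no regularity assumption on $\mu$ or on $\ph$. As usual, $f\preceq g$ stands for $\limsup f/g<\infty$, and $f\approx g$ for $f\preceq g\preceq f$.

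The results are easiest to illustrate for the fractional Brownian motion (fBm) $W_H$, $0<H<1$. This is the centered Gaussian field on $\R^N$ with $W_H(0)=0$ and $\E|W_H(t)-W_H(s)|^2=|t-s|^{2H}$. Given a finite measure $\mu$ whose support lies in a half--open cube $Q_0$, let
\begin{equation}\label{Pi}
\Pi(\eps):=\min\Big\{\#\mathcal P:\ \sum_{Q\in\mathcal P}\ell(Q)^{Hq}\mu(Q)\le\eps^q\Big\}.
\end{equation}
Here $\mathcal P$ runs over the finite partitions of $Q_0$ into dyadic subcubes, and $\ell(Q)$ is the side length of $Q$.

\begin{thm}\label{intro}
Let $X=W_H$.
\begin{enumerate}
\item[\rm(a)] For $0<q<\infty$ and every finite compactly supported measure $\mu$ not concentrated at the origin, $\ph_{q,\mu}(\eps)\approx\Pi(\eps)$.
\item[\rm(b)] Let $T$ be a self--similar set of dimension $D$ satisfying the open set condition, and let $\mu$ be the $D$--dimensional Hausdorff measure on $T$. Suppose that two of the contraction factors have incommensurable logarithms. Then, for $1\le q\le\infty$,
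\[
\lim_{\eps\to0}\eps^{D/H}\ph_{q,\mu}(\eps)\quad\mbox{exists in }(0,\infty).
\]
This applies in particular to $T=[0,1]^N$.
\end{enumerate}
\end{thm}

Our starting point is the work of Lifshits, Linde and Shi \cite{LLS}. For $1\le q<\infty$ and $1/r=H/N+1/q$ they defined the outer mixed entropy
\[
\sigma(n):=\inf\Big\{\Big(\sum_{j=1}^n\big(\diam(A_j)^H\mu(A_j)^{1/q}\big)^r\Big)^{1/r}:\ \operatorname{supp}\mu\subseteq\bigcup_{j=1}^nA_j\Big\},
\]
with compact sets $A_j$. They proved that $\sigma(n)\preceq n^{-\nu}(\log n)^\beta$ implies $\ph(\eps)\preceq\eps^{-a}\log(1/\eps)^{a\beta}$, where $1/a=\nu+H/N$. Their lower bounds for $\ph$ use a different quantity, an inner entropy built from disjoint cubes. The two quantities are equivalent when $N=1$, by \cite{LLS1}. For $N>1$ the bounds were shown to match for self--similar measures under the strong open set condition, which gives $\ph(\eps)\approx\eps^{-D/H}$ in the setting of (b). Whether a lower bound on $\sigma$ always implies the corresponding lower bound on $\ph$ is posed as a problem in \cite[Section 2]{LLS}.

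Several other lines of work are close to ours. For $q=2$ the problem is a spectral one; see the survey \cite{NP}. For general measures, Kesseb\"ohmer and Wiegmann \cite{KW} expressed the upper polynomial order of the widths of Sobolev embeddings through the $L^q$--spectrum, and \cite{KNZ} does the same for quantization errors. These results identify exponents, rather than orders up to constants.

For general norms, the link with metric entropy is due to Kuelbs and Li \cite{KL} and Li and Linde \cite{LL}; the latter paper also uses finite rank approximation. Mourtada \cite{M} recently removed all regularity assumptions. He bounds $\ph(\eps)$ between $c^{-1}s(c\eps)$ and $c\,s(\eps/c)$, where $s$ is defined by covering numbers and local Gaussian widths of the polar convex body. Our Theorem \ref{det} is confined to $L_q$. In return it is explicit in the covariance, loses no constant factor in front of $\ph$, and includes the nonconvex range $q<1$. For $q=1$ the quantities in it are multiples of the intrinsic volumes of a zonoid, so that case may overlap with the comparison of small balls and intrinsic volumes in \cite{M}.

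The existence of small ball constants for fBm is known when $N=1$ \cite{LL98,Shao,LS}, and on the cube when $q=2$ \cite{NN}. Nazarov \cite{Na} obtained constant or periodic coefficients for self--similar measures when $N=1$ and $q=2$, for processes such as Brownian motion. We know of no earlier result of this kind for $W_H$ with $N>1$ and $q\ne2$; compare \cite{LX}, where the existence of such a constant is left open for a related class of fields.

\section{Main results}

Let $\mu$ be a $\sigma$--finite measure on a measurable space $T$, let $0<q<\infty$, and write $\|\cdot\|$ for $\|\cdot\|_{L_q(T,\mu)}$. We consider a jointly measurable version of
\[
X(t)=\sum_{k\ge1}x_k(t)\,\xi_k ,
\]
where the $\xi_k$ are independent standard normal variables and $x=(x_k):T\to\ell_2$ is measurable. Every measurable centered Gaussian field with separable linear span has this form. We assume only that $\int(\Var X(t))^{q/2}\dd\mu(t)<\infty$.

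Put $D_0:=1$ and, for $m\ge1$,
\[
\Delta(t_1,\dots,t_m):=\det\big(\E X(t_i)X(t_j)\big)_{i,j\le m}^{1/2},\qquad
D_m:=\Big(\int_{T^m}\Delta^q\dd\mu^{\otimes m}\Big)^{1/q}.
\]
Thus $\Delta$ is the volume of the parallelepiped spanned by $x(t_1),\dots,x(t_m)$, and $D_m\le D_1^m<\infty$. With the convention $1/0=\infty$, let
\[
\Theta(\eps):=\inf_{m\ge0}\frac{\eps^m}{D_m}.
\]

\begin{thm}\label{det}
For every such $X$ and $\mu$, every $0<q<\infty$ and every $\eps>0$,
\[
\tfrac13\,\Theta(c_q\eps)\le\P(\|X\|\le\eps)\le\Theta(C_q\eps),
\]
where $c_q=(2\,\E|\xi_1|^q)^{-1/q}(4\ee)^{-1/\min(q,2)}$ and $C_q=\sqrt{2/\pi}\,\Gamma(1+1/q)\,(\ee q)^{1/q}$.
\end{thm}

A second description uses the errors of optimal interpolation. For a finite set $A\subseteq T$, possibly empty, define
\[
v(t,A):=\Var\big(X(t)\mid X(s),\,s\in A\big)^{1/2},\qquad g_n:=\inf_{\#A\le n}\|v(\cdot,A)\| .
\]
The sequence $(g_n)_{n\ge0}$ is non--increasing. It tends to zero, by dominated convergence and the separability of $x(T)$. Set
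\[
G(\eps):=\sum_{n\ge0}\log_+(g_n/\eps).
\]

\begin{thm}\label{int}
Under the same assumptions, there is $c_q'>0$, depending only on $q$, such that
\[
G(C_q\eps)\le\ph(\eps)\le\log2+8\,G(c_q'\eps),\qquad\eps>0.
\]
\end{thm}

Now let $T$ be a compact subset of a half--open cube $Q_0\subset\R^N$. Distances to sets will be measured in the maximum norm. We suppose that, for some $0<H\le1$ and $\kappa>0$,
\begin{equation}\label{hyp}
\E|X(t)-X(s)|^2\le\kappa^{-2}|t-s|^{2H},\qquad v(t,A)\ge\kappa\,\dist(t,A\cup\{0\})^H
\end{equation}
for all $s,t\in T$ and all finite $A\subseteq T$. For $W_H$ the second inequality is Pitt's strong local nondeterminism \cite{Pitt}, and $\kappa$ depends only on $N$ and $H$. For a finite measure $\mu$ on $T$ put
\[
e_0:=\ell(Q_0)^H\mu(T)^{1/q},\qquad
e_n:=\inf_{A\subset\R^N,\ 1\le\#A\le n}\|\dist(\cdot,A)^H\|,\quad n\ge1,
\]
\[
\I(\eps):=\sum_{n\ge0}\log_+(e_n/\eps).
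\]
For $n\ge1$, the number $e_n^{1/H}$ is the $n$--th quantization error of $\mu$ of order $Hq$; see \cite{GL}.

\begin{thm}\label{geo}
Assume $(\ref{hyp})$, $0<q<\infty$ and $\mu(T\setminus\{0\})>0$. Then
\[
\ph(\eps)\approx\Pi(\eps)\approx\I(\eps).
\]
The upper and lower limits of the ratios lie between positive constants that depend only on $N,H,q$ and $\kappa$.
\end{thm}

This contains Theorem \ref{intro}(a) and solves the problem from \cite{LLS}.

\begin{cor}\label{prob}
Assume $(\ref{hyp})$. If $\sigma(n)\succeq n^{-\nu}(\log n)^\beta$ for some $\nu\ge0$ and $\beta\in\R$, then
\[
\ph(\eps)\succeq\eps^{-a}\log(1/\eps)^{a\beta},\qquad 1/a=\nu+H/N.
\]
\end{cor}

Next, let $S_1,\dots,S_M$, $M\ge2$, be similarities of $\R^N$ with contraction factors $\lambda_j\in(0,1)$, and let $\rho_j>0$ be weights with sum $1$. Let $\mu=\sum_j\rho_j\,\mu\circ S_j^{-1}$ be the associated self--similar probability measure, with support $T$. For $1\le q\le\infty$ define $\gamma$, $p_j$, $a$ and $h_j$ by
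\[
p_j:=\big(\lambda_j^H\rho_j^{1/q}\big)^\gamma,\qquad\sum_{j=1}^Mp_j=1,\qquad
\frac1a:=\frac1\gamma-\frac1q,\qquad h_j:=\frac1a\log\frac1{p_j}.
\]
Since $\gamma<q$, the numbers $a$ and $h_j$ are positive. For $q=\infty$ the norm is the supremum over $T$.

\begin{thm}\label{self}
Let $X=W_H$, let $\mu$ be self--similar and let $1\le q\le\infty$. There is a continuous function $\zeta\ge0$ such that
\[
\ph(\eps)=\eps^{-a}\big(\zeta(\log(1/\eps))+o(1)\big),\qquad\eps\to0.
\]
If $h_1,\dots,h_M$ generate a dense subgroup of $\R$, then $\zeta$ is constant. If they generate $h\Z$, then $\zeta$ is $h$--periodic. Under the open set condition, $\zeta$ is strictly positive.
\end{thm}

No separation condition is needed for the existence of $\zeta$. The periodic alternative cannot be discarded, already for $N=1$ and $q=2$; see \cite{Ra}. We do not compute $\zeta$.

Sections \ref{s:up} and \ref{s:low} contain the upper and the lower probability estimates of Theorems \ref{det} and \ref{int}. Theorem \ref{geo} and its corollary are proved in Section \ref{s:mix}, and Theorem \ref{self} in Section \ref{s:self}. Section \ref{s:inf} treats the supremum over an arbitrary compact set. The letters $c,C$ denote positive constants that may change from line to line.

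\section{Upper estimates for small deviation probabilities}\label{s:up}

\begin{proof}[Proof of the upper bound in Theorem \ref{det}]
Let $B:=\{\|X\|\le\eps\}$. We may assume $\P(B)>0$. Put $u(t):=\E(|X(t)|^q\mid B)$, so that $\int u\dd\mu\le\eps^q$.

Fix $t_1,\dots,t_m$ with $\Delta=\Delta(t_1,\dots,t_m)>0$. Then $0<u(t_i)<\infty$, and Jensen's inequality under $\P(\cdot\mid B)$ gives
\[
\P(B)\,\ee^{-m/q}\le\E\exp\Big(-\sum_{i=1}^m\frac{|X(t_i)|^q}{q\,u(t_i)}\Big).
\]
The density of $(X(t_i))_{i\le m}$ is at most $(2\pi)^{-m/2}/\Delta$. Moreover, $\int_\R\ee^{-|y|^q/b}\dd y=2\,\Gamma(1+1/q)\,b^{1/q}$ for $b>0$. Therefore
\[
\P(B)\,\Delta(t_1,\dots,t_m)\le C_q^m\prod_{i=1}^mu(t_i)^{1/q}.
\]
This also holds when $\Delta=0$. Taking $L_q(\mu^{\otimes m})$--norms, we obtain $\P(B)D_m\le(C_q\eps)^m$ for every $m$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem \ref{int}]
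Gram--Schmidt orthogonalization gives
\begin{equation}\label{GS}
\Delta(t_1,\dots,t_m)=\prod_{i=1}^mv\big(t_i,\{t_1,\dots,t_{i-1}\}\big).
\end{equation}
Integrating successively in $t_m,\dots,t_1$, we get $D_m\ge g_0g_1\cdots g_{m-1}$. Hence $\ph(\eps)\ge\sum_{n<m}\log(g_n/(C_q\eps))$ for every $m$. It remains to take $m=\#\{n:g_n>C_q\eps\}$.
\end{proof}

\noindent{\bf Remark:} Suppose that $A_1,\dots,A_m$ are disjoint and that, whenever $t_i\in A_i$ for all $i$, the $i$--th factor in (\ref{GS}) is at least $V\mu(A_i)^{-1/q}$. By the symmetry of $\Delta$ we then have $D_m\ge(m!)^{1/q}V^m$. Thus Theorem \ref{det} contains the inner entropy bound of \cite[Section 3]{LLS}.

\section{Lower estimates for small deviation probabilities}\label{s:low}

Both lower bounds come from reducing the variance in finitely many directions. For Theorem \ref{det} we choose the reduction optimally, and for Theorem \ref{int} we construct it from interpolation sets.

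\subsection{A change of covariance}

Let $\Sigma$ be a positive definite operator on $\ell_2$ such that $\Sigma\le I$ and $I-\Sigma$ has finite rank. Let $X_\Sigma$ be the field obtained by replacing $x(t)$ with $\Sigma^{1/2}x(t)$. Its standard deviation is
\[
w_\Sigma(t):=\langle\Sigma x(t),x(t)\rangle^{1/2}.
\]

\begin{lemma}\label{tilt}
For every $\eps>0$,
\begin{equation}\label{tilt1}
\P(\|X\|\le\eps)\ge(\det\Sigma)^{1/2}\,\P(\|X_\Sigma\|\le\eps).
\end{equation}
If $\|w_\Sigma\|\le(2\,\E|\xi_1|^q)^{-1/q}\eps$, then $\P(\|X\|\le\eps)\ge\frac12(\det\Sigma)^{1/2}$.
\end{lemma}

\begin{proof}
Use an orthonormal basis in which $\Sigma$ is diagonal. For $0<s\le1$, the density of $s\xi_1$ is at most $1/s$ times the density of $\xi_1$. This proves (\ref{tilt1}). The second assertion follows from Markov's inequality, since $\E\|X_\Sigma\|^q=\E|\xi_1|^q\,\|w_\Sigma\|^q$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{det}}

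The extremal problem in Step 2 is a regularized form of Lewis' change of density \cite{Le}. The determinantal averaging in Step 3 is familiar from volume sampling \cite{DRVW}.

\medskip\noindent{\it Step 1. Reduction to finite dimension.}
Let $X_n:=\sum_{k\le n}x_k\xi_k$. Orthogonal projections do not increase volumes, so the function $\Theta$ of $X_n$ is at least that of $X$. By dominated convergence, $\E\|X-X_n\|^q\to0$. Consequently
\[
\P(\|X\|\le\eps)\ge\limsup_{n\to\infty}\P(\|X_n\|\le\eps).
\]
We may therefore assume that $x$ takes values in $\R^n$. We also discard the set $\{x=0\}$ from $T$.

\medskip\noindent{\it Step 2. Choice of the covariance.}
Put $\delta:=(2\,\E|\xi_1|^q)^{-1/q}\eps$. If $\|w_I\|\le\delta$, Lemma \ref{tilt} gives probability at least $1/2$, which suffices because $\Theta\le1$.

Otherwise, minimize $\tr\Sigma-\log\det\Sigma$ over all positive definite $n\times n$ matrices satisfying $\int w_\Sigma^q\dd\mu\le\delta^q$. The objective has compact sublevel sets in the positive definite cone, so there is a minimizer $\Sigma$. Write $w=w_\Sigma$. The only critical point of the objective is $I$, which is not feasible. Hence $\|w\|=\delta$.

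The constraint is continuously differentiable, by dominated convergence, and its gradient $\frac q2\int w^{q-2}\,x\otimes x\dd\mu$ is nonzero. The Lagrange multiplier rule for an inequality constraint yields $\lambda>0$ with
\[
K:=\Sigma^{-1}-I=\lambda\int w^{q-2}\,x\otimes x\dd\mu .
\]
In particular $\Sigma\le I$. With $V:=(\det\Sigma)^{-1/2}$, Lemma \ref{tilt} gives
\begin{equation}\label{V}
\P(\|X\|\le\eps)\ge\frac1{2V}.
\end{equation}
Introduce the probability measure $\dd\bar\mu:=\delta^{-q}w^q\dd\mu$, the vectors $y(t):=x(t)/w(t)$ and the number $\tau:=\lambda\delta^q$. Then $\langle\Sigma y,y\rangle=1$, and so
\[
K=\tau\int y\otimes y\dd\bar\mu,\qquad\tr\big(K(I+K)^{-1}\big)=\tr(\Sigma K)=\tau .
\]

\medskip\noindent{\it Step 3. Comparison of $V$ with the determinants.}
Let $R_m(t_1,\dots,t_m)$ be the volume spanned by $y(t_1),\dots,y(t_m)$, and let $R_0:=1$. Then
\begin{equation}\label{R}
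D_m=\delta^m\|R_m\|_{L_q(\bar\mu^{\otimes m})}\qquad\mbox{and}\qquad R_m\le V.
\end{equation}
The identity follows from the definitions. For the inequality, note that the $\Sigma^{1/2}y(t_i)$ are unit vectors. All eigenvalues of $\Sigma^{-1/2}$ are at least $1$, so this map multiplies $m$--dimensional volumes by at most its determinant $V$.

By the Cauchy--Binet formula,
\[
\frac{\det(I+zK)}{V^2}=\sum_{m=0}^n\theta_mz^m,\qquad
\theta_m:=\frac{\tau^m}{m!}\int\Big(\frac{R_m}V\Big)^2\dd\bar\mu^{\otimes m}.
\]
Evaluating this polynomial and its derivative at $z=1$ gives $\sum\theta_m=1$ and $\sum m\theta_m=\tau$. For every $m\ge0$ we have
\[
m!\,(\ee/\tau)^m\ge(m/\tau)^m\ge1+m\log(m/\tau)\ge1+m-\tau,
\]
with $0^0=1$ and $0\log0=0$. Therefore $\sum_m\theta_m\,m!\,(\ee/\tau)^m\ge1$. Some term of this sum is at least $2^{-m-1}$. For that index $m$,
\[
\int(R_m/V)^2\dd\bar\mu^{\otimes m}\ge\tfrac12(2\ee)^{-m}.
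\]
If $m=0$, then $V\le\sqrt2$, and (\ref{V}) gives probability at least $1/3$.

If $m\ge1$, the integral is at least $(4\ee)^{-m}$. Using Jensen's inequality when $q\ge2$, and $R_m/V\le1$ when $q<2$, we get
\[
\|R_m/V\|_{L_q(\bar\mu^{\otimes m})}\ge(4\ee)^{-m/\min(q,2)}.
\]
By (\ref{R}) this says $1/V\ge(c_q\eps)^m/D_m\ge\Theta(c_q\eps)$. Now (\ref{V}) completes the proof.\qed

\subsection{Proof of the second inequality in Theorem \ref{int}}

The following choice of scales is used again in Section \ref{s:mix}.

\begin{lemma}\label{blocks}
Let $(b_n)_{n\ge0}$ be non--increasing with limit zero, and let $0<\eta\le b_0$. Put $n_j:=2^j-1$, and let $k\ge1$ be the first index with $b_{n_k}<\eta$. Define $s_k:=1$ and $s_j:=2^{j-k}\eta/b_{n_j}$ for $0\le j<k$. Then $s_j\le2^{j-k}$, and
\[
\sum_{j<k}2^j\log(1/s_j)\le4\sum_{n\ge0}\log_+(2b_n/\eta).
\]
\end{lemma}

\begin{proof}
We have $b_n\ge\eta$ for $n\le n_{k-1}$, which gives the first claim. By monotonicity,
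\[
\sum_{j<k}2^j\log(b_{n_j}/\eta)\le2\sum_{n\le n_{k-1}}\log(b_n/\eta).
\]
Also $\sum_{j<k}2^j(k-j)\le2^{k+1}=4(n_{k-1}+1)$. Multiply the last inequality by $\log2$ and add.
\end{proof}

Let $0<\eta\le g_0$ and apply the lemma to $b_n=g_n$. Choose $A_0=\emptyset$ and sets $A_1,\dots,A_k$ with $\#A_j\le n_j$ and
\[
s_j\|v(\cdot,A_j)\|\le2^{j-k+1}\eta,\qquad0\le j\le k.
\]
Let $P_j$ be the orthogonal projection onto the span of $x(A_0\cup\dots\cup A_j)$, and set
\[
\Sigma:=\sum_{j<k}s_j^2\,(P_{j+1}-P_j)+(I-P_k).
\]
Since $|(I-P_j)x(t)|\le v(t,A_j)$, we have $w_\Sigma\le\sum_{j\le k}s_jv(\cdot,A_j)$. We sum a geometric series, using the triangle inequality for $\|\cdot\|^{\min(1,q)}$. We also note that $P_{j+1}-P_j$ has rank less than $2^{j+1}$. This gives
\begin{equation}\label{Sig}
\|w_\Sigma\|\le C\eta,\qquad-\tfrac12\log\det\Sigma\le8\,G(\eta/2),
\end{equation}
where $C$ depends only on $q$. If $\eta>g_0$, then (\ref{Sig}) holds with $\Sigma=I$. Lemma \ref{tilt}, with $\eps$ a suitable multiple of $\eta$, finishes the proof.\qed

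\medskip\noindent{\bf Remark:} As $q\to\infty$ we have $C_q\to\sqrt{2/\pi}$ and $c_q\approx q^{-1/2}$. Neither order can be improved. For $C_q$, consider a single normal variable. For $c_q$, take $n=\lceil\ee^q\rceil$ independent standard normal variables and the counting measure. Then $D_m\le n^{m/q}\le(2\ee)^m$, so $\Theta(2\ee)=1$, whereas $\P(\|X\|\le\sqrt q)\le\P(\max_{i\le n}|\xi_i|\le\sqrt q)\to0$. In particular, Theorem \ref{det} does not extend to $q=\infty$.

\section{Arbitrary measures on $\R^N$}\label{s:mix}

\subsection{Dyadic partitions and quantization}

Adaptive dyadic partitions go back to Birman and Solomyak \cite{BS}. We need the following comparison, in which no logarithmic factor is lost.

\begin{prop}\label{comb}
There is $C=C(N,H,q)$ such that, for $0<\eps\le e_0$,
\[
\Pi(2^{-H}\eps)\le2^N\Pi(\eps),\qquad\I(\eps)\le2\,\Pi(\eps),\qquad\Pi(C\eps)\le C\,\I(\eps/2).
\]
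\end{prop}

\begin{proof}
By scaling we may assume $\ell(Q_0)=\mu(T)=1$, so that $e_0=1$. The first inequality is obtained by splitting every cube of a partition into its $2^N$ children.

\medskip\noindent{\it Step 1. From a partition to quantizers.}
Let $\mathcal P$ be optimal in (\ref{Pi}). The dyadic subcubes of $Q_0$ that contain a member of $\mathcal P$ form a tree with at most $2\,\Pi(\eps)$ nodes. The height of a node is the largest number of generations separating it from a leaf below it. Let $h$ be the height of $Q_0$. All leaves have side at least $2^{-h}$, so $2^{hH}\eps\ge1$.

For $0\le j<h$, form $B_j$ by choosing one point in each node of height exactly $j$. Every node of height at least $j$ contains a point of $B_j$. Apply this to the $j$--th ancestor of $Q\in\mathcal P$, or to $Q_0$ if there is no such ancestor. We find that $\dist(t,B_j)\le2^j\ell(Q)$ for $t\in Q$. Hence $\|\dist(\cdot,B_j)^H\|\le2^{jH}\eps$.

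With $n(r):=\#\{n\ge0:e_n>r\}$, it follows that $n(2^{jH}\eps)\le\#B_j$. Therefore
\[
\I(\eps)=\int_\eps^1n(r)\frac{\dd r}r\le H\log2\sum_{j<h}\#B_j\le2\,\Pi(\eps).
\]

\medskip\noindent{\it Step 2. From quantizers to a partition.}
Apply Lemma \ref{blocks} with $b_n=e_n$ and $\eta=\eps$. Put $d_0\equiv1$. For $1\le j\le k$ choose a nonempty set $A_j$, with $\#A_j\le n_j$, such that $d_j:=\dist(\cdot,A_j)$ satisfies $s_j\|d_j^H\|\le2^{j-k+1}\eps$. The function
\[
f(t):=\max_{0\le j\le k}s_j^{1/H}d_j(t)
\]
then satisfies $\|f^H\|\le C\eps$ and $f\ge s_0^{1/H}$.

Call a dyadic cube $Q\subseteq Q_0$ \emph{large} if $f(t)<\ell(Q)$ for some $t\in Q$. There are finitely many large cubes; let $L$ be their number. Starting from $Q_0$, split large cubes until none is left. We obtain a partition into at most $1+2^NL$ cubes, on each of which $\ell(Q)\le f$. Thus $\Pi(C\eps)\le1+2^NL$.

\medskip\noindent{\it Step 3. Counting the large cubes.}
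Let $Q$ be large, let $\ell=\ell(Q)$, and fix $t\in Q$ with $f(t)<\ell$. Put $r_j:=2-2^{j-k}$. Since $d_k(t)<\ell=r_k\ell$, there is a smallest $j\in\{1,\dots,k\}$ with $d_j(t)\le r_j\ell$. Choose $z\in A_j$ within distance $r_j\ell\le2\ell$ of $t$. We claim that
\begin{equation}\label{range}
\tfrac13\,s_{j-1}^{1/H}\,d_{j-1}(z)\le\ell\le d_{j-1}(z)/s_{j-1}.
\end{equation}
For $j=1$ this follows from $s_0^{1/H}<\ell\le1$. For $j\ge2$, the minimality of $j$ gives
\[
d_{j-1}(z)>(r_{j-1}-r_j)\ell=2^{j-1-k}\ell\ge s_{j-1}\ell .
\]
On the other hand, $f(t)<\ell$ gives $d_{j-1}(z)\le d_{j-1}(t)+2\ell\le3s_{j-1}^{-1/H}\ell$. This proves (\ref{range}).

Fix the pair $(j,z)$. As $s_{j-1}\le1/2$, at most $C\log(1/s_{j-1})$ dyadic values of $\ell$ satisfy (\ref{range}). For each of them, at most $5^N$ dyadic cubes of side $\ell$ contain a point within distance $2\ell$ of $z$. By Lemma \ref{blocks},
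\[
L\le C\sum_{j=1}^kn_j\log(1/s_{j-1})\le C\,\I(\eps/2).
\]
Since $\I(\eps/2)\ge\log2$, the third inequality follows.
\end{proof}

\subsection{Proofs of Theorem \ref{geo} and Corollary \ref{prob}}

\begin{proof}[Proof of Theorem \ref{geo}]
By (\ref{hyp}) we have $0<g_0<\infty$ and
\[
\kappa\,e_{n+1}\le g_n\le C e_n,\qquad n\ge1.
\]
For the right--hand inequality, replace each point of a quantizer by a nearest point of $T$. This at most doubles its distance to any point of $T$.

The terms of index $0$ in $G$ and $\I$ are both $\log(1/\eps)+O(1)$, and $e_1\le e_0$. Hence, for small $\eps$,
\begin{equation}\label{GI}
\tfrac13\,\I(\eps/\kappa)\le G(\eps)\le2\,\I(\eps/C).
\end{equation}
Proposition \ref{comb} shows that $\I\approx\Pi$. It also shows that multiplying $\eps$ by a constant changes either function by at most a constant factor. Now combine (\ref{GI}) with Theorem \ref{int}. None of the constants depends on $\mu$ or $Q_0$; only the meaning of ``small $\eps$'' does.
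\end{proof}

\begin{proof}[Proof of Corollary \ref{prob}]
The hypothesis excludes measures concentrated at one point. Choose $Q_0$ so that all its dyadic subcubes have $\mu$--null boundaries. This holds for almost every translate of a given cube.

Let $n=\Pi(\eps)$, which tends to infinity as $\eps\to0$. The closed cubes of an optimal partition are admissible in the definition of $\sigma(n)$. H\"older's inequality gives
\[
\sigma(n)\le N^{H/2}n^{1/r-1/q}\eps=N^{H/2}n^{H/N}\eps .
\]
Thus $n^{1/a}(\log n)^{-\beta}\succeq1/\eps$, and so $n\succeq\eps^{-a}\log(1/\eps)^{a\beta}$. Theorem \ref{geo} concludes the proof.
\end{proof}

\noindent{\bf Remark:} We have $n(\ee\eps)\le\I(\eps)\le n(\eps)\log(e_0/\eps)$. So the upper and lower limits of $H\log\ph(\eps)/\log(1/\eps)$ are the upper and lower quantization dimensions of $\mu$ of order $Hq$. The upper one is computed in \cite{KNZ}. Theorem \ref{geo} also covers rates slower than any power. For example, $\mu=\sum_{i\ge1}2^{-i}\delta_{2^{-i}}$ on the line has $e_n\approx2^{-n(H+1/q)}$, so that $\ph(\eps)\approx\log^2(1/\eps)$.

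\section{Self--similar measures and sets}\label{s:self}

We use two known facts. Royen's correlation inequality \cite{Ro} states that a centered Gaussian measure $\Gamma$ satisfies $\Gamma(A\cap B)\ge\Gamma(A)\Gamma(B)$ for closed symmetric convex sets $A,B$. The log--concavity of Gaussian measures \cite{Bo} implies that $\ph$ is convex when $q\ge1$. The idea of obtaining small ball constants from a correlation inequality is due to Shao \cite{Shao}. Here it leads to a one--sided renewal inequality, which is enough by the following version of a standard renewal argument.

\begin{lemma}\label{ren}
Let $h_j>0$, $p_j>0$ and $\sum_{j\le M}p_j=1$. Suppose that $Z\ge0$ is continuous on a right half--line and that
\begin{equation}\label{sub}
Z(x)\le\sum_{j=1}^Mp_jZ(x-h_j),\qquad x\ge x_0.
\end{equation}
Then $Z$ is bounded on $[x_0,\infty)$. If it is also uniformly continuous there, then $Z(x)-\zeta(x)\to0$ as $x\to\infty$ for a continuous function $\zeta$. This function is constant if the $h_j$ generate a dense subgroup of $\R$, and $h$--periodic if they generate $h\Z$.
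\end{lemma}

\begin{proof}
Let $h^*=\max h_j$ and $Z^*(x):=\max_{[x-h^*,x]}Z$. For $x\ge x_0$ and $x\le y\le x+\min h_j$, inequality (\ref{sub}) gives $Z(y)\le Z^*(x)$. Hence $Z^*$ is non--increasing. In particular $Z$ is bounded. Let $L:=\lim Z^*$.

Suppose that the subgroup is dense. By the Arzel\`a--Ascoli theorem, any sequence tending to infinity has a subsequence $(x_i)$ along which $Z(x_i+\cdot)$ converges locally uniformly on $\R$ to a function $f$. This function satisfies $f\le L$ and (\ref{sub}) on all of $\R$. It attains the value $L$ in every closed interval of length $h^*$.

The closed set $\{f=L\}$ is therefore unbounded above and, by (\ref{sub}), stable under subtraction of each $h_j$. For every $\eta>0$, all sufficiently large numbers lie within $\eta$ of the additive semigroup generated by the $h_j$. It follows that $f\equiv L$. Thus $Z(x)\to L$.

If the subgroup is $h\Z$, apply the same argument on each progression $x+h\Z$, taking maxima over $h^*/h$ consecutive points. The semigroup now contains all large multiples of $h$, so $\zeta(x):=\lim_{i\to\infty}Z(x+ih)$ exists. By equicontinuity, the convergence is uniform for $x\in[0,h]$, and $\zeta$ is continuous.
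\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
We start with two preliminary bounds. The $L_q(\mu)$--norm is at most the supremum over a cube containing $T$. Theorem \ref{sup} below, whose proof does not use this section, therefore gives $\ph(\eps)\preceq\eps^{-N/H}$. Also, convexity gives
\begin{equation}\label{conv}
0\le\ph((1-\delta)\eps)-\ph(\eps)\le2\delta\,\ph(\eps/2),\qquad0<\delta\le1/2.
\end{equation}

\medskip\noindent{\it Step 1. The renewal inequality.}
Write $W_H(S_jt)=\lambda_j^HW_j(t)+\eta_j$, where $\eta_j:=W_H(S_j0)$. Each $W_j$ is again an fBm. Consider the $2M$ conditions
\[
\|W_j\|\le(1-\delta)\ee^{h_j}\eps,\qquad|\eta_j|\le\delta\lambda_j^H\ee^{h_j}\eps,\qquad1\le j\le M.
\]
They imply $\|W_H\circ S_j\|\le\lambda_j^H\ee^{h_j}\eps=(p_j/\rho_j)^{1/q}\eps$ for all $j$. For $q<\infty$ it follows that
\[
\|W_H\|^q=\sum_j\rho_j\|W_H\circ S_j\|^q\le\eps^q .
\]
For $q=\infty$ we also get $\|W_H\|\le\eps$, because $T=\bigcup_jS_jT$.

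Each condition defines a closed symmetric convex set of paths of $W_H$. Apply the correlation inequality with $\delta=\eps^{N/H}$. The conditions on the $\eta_j$ contribute $O(\log(1/\eps))$. By (\ref{conv}), removing the factors $1-\delta$ costs $O(1)$. Hence, for small $\eps$,
\[
\ph(\eps)\le\sum_{j=1}^M\ph(\ee^{h_j}\eps)+C\log(1/\eps).
\]
Since $M\ge2$, the function $\psi(\eps):=\ph(\eps)+2C\log(1/\eps)$ satisfies $\psi(\eps)\le\sum_j\psi(\ee^{h_j}\eps)$ for small $\eps$. As $\ee^{-ah_j}=p_j$, the function
\[
Z(x):=\ee^{-ax}\psi(\ee^{-x})
\]
satisfies (\ref{sub}) for large $x$.

\medskip\noindent{\it Step 2. Convergence and positivity.}
By Lemma \ref{ren}, $Z$ is bounded, so $\ph(\eps)\preceq\eps^{-a}$. Inserting this into (\ref{conv}) shows that $Z$ is uniformly continuous on a half--line. The lemma now gives the asserted asymptotics, because $\eps^a\log(1/\eps)\to0$.

The open set condition is equivalent to the strong open set condition \cite{Sch}. Under the latter, $\ph(\eps)\succeq\eps^{-a}$ by \cite[Sections 5 and 6]{LLS}. Thus $\zeta>0$.
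\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}(b)]
The normalized Hausdorff measure is self--similar with weights $\rho_j=\lambda_j^D$. Then $a=D/H$ and $h_j=H\log(1/\lambda_j)$, so Theorem \ref{self} applies with constant $\zeta>0$.

For the cube, split $[0,1]^N$ into $2^N$ equal cubes, and split one of these into $3^N$ equal cubes. The resulting similarities satisfy the open set condition. Their factors $1/2$ and $1/6$ have incommensurable logarithms.
\end{proof}

\section{$L_\infty$--norm}\label{s:inf}

Let $\cN(r,T)$ be the least number of closed balls of radius $r$, in the maximum norm, that cover $T$. The next result removes the regularity condition on covering numbers used in \cite[Section 6]{LLS}; see also \cite{Lin} for $N=1$. The upper bound for $\ph$ is essentially due to Aurzada and Lifshits \cite{AL}. We include a proof because it follows quickly from Section \ref{s:low}.

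\begin{thm}\label{sup}
Let $T\ne\{0\}$ be a nonempty compact subset of $\R^N$, and let $X$ be a continuous centered Gaussian field satisfying $(\ref{hyp})$. Then
\[
-\log\P\Big(\sup_{t\in T}|X(t)|\le\eps\Big)\approx F(\eps):=\int_{\eps^{1/H}}^1\cN(r,T)\frac{\dd r}r .
\]
\end{thm}

\begin{proof}
Define $\ph$, $g_n$, $e_n$, $G$ and $\I$ using the supremum norm on $T$, with $e_0=\ell(Q_0)^H$. Then $\I(\eps)=HF(\eps)+O(1)$, and the proof of (\ref{GI}) is unchanged. Since $\cN(r/2,T)\le2^N\cN(r,T)$, we have $F(\eps/2)\preceq F(\eps)$. Thus $G\approx F$.

Choose $t_1,t_2,\dots$ successively so as to maximize the factors in (\ref{GS}). Then $\Delta(t_1,\dots,t_m)\ge g_0\cdots g_{m-1}$. Bounding the joint density of the $X(t_i)$, we get
\[
\P(\|X\|\le\eps)\le\frac{\eps^m}{g_0\cdots g_{m-1}}.
\]
Hence $\ph(\eps)\ge G(\eps)$.

Conversely, (\ref{tilt1}) and the construction of $\Sigma$ in (\ref{Sig}) remain valid for the supremum norm. The field $X_\Sigma$ has standard deviation at most $C\eta$. It satisfies the H\"older condition in (\ref{hyp}), because $\Sigma\le I$. By Dudley's entropy bound, $\E\sup_{T\cap B}|X_\Sigma|\le C\eta$ for every ball $B$ of radius $\eta^{1/H}$. Markov's inequality and the correlation inequality give
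\[
\P(\|X_\Sigma\|\le2C\eta)\ge2^{-\cN(\eta^{1/H},T)}.
\]
Together with (\ref{tilt1}) and (\ref{Sig}), this yields
\[
\ph(2C\eta)\le8\,G(\eta/2)+\cN(\eta^{1/H},T)\log2\le8\,G(\eta/2)+F(2^{-H}\eta)\preceq F(2C\eta).\qedhere
\]
\end{proof}

\end{document}
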